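\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,theorem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\arsinh}{\operatorname{arsinh}}
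\newcommand{\op}{{\rm op}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Super Yangians of Basic Type\\[3mm]
and the Universal $R$-matrix of their Quantum Doubles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the universal $R$-matrix of the quantum double of the super Yangian $Y(\fg)$ for $\fg=sl(m|n)$ ($m\neq n$), $osp(N|2m)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$, with any Dynkin diagram. Its triangular factors are ordered products of shifts of one closed expression, attached to parabolic subalgebras with Abelian or Heisenberg nilradical. For $osp(1|2)$ the result corrects the formula of Arnaudon, Cramp\'e, Frappat and Ragoucy, starting at weight $3\alpha$.
\end{abstract}

\section{Introduction}

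The quantum double of a Yangian \cite{Dr} has a universal $R$-matrix which factorises as $\cR=\cR_E\cR_H\cR_F$. Khoroshkin and Tolstoy \cite{KT} computed the three factors for $sl(2)$ and conjectured a product formula in general. For simple Lie algebras, the double was identified by Wendlandt \cite{We}, and the triangular factors are determined by a recursion of Gautam, Toledano Laredo and Wendlandt \cite{GTLW}. Appel, Gautam and Wendlandt \cite{AGW} showed that the conjectured formula, ordered root by root, fails in rank at least two.

For Lie superalgebras, the Yangians of the classical series have RTT presentations \cite{Na,AACFR} and Drinfel'd realisations \cite{Gow,Mo,MR,FT}; for $D(2,1;\alpha)$ see \cite{LZ}. The universal $R$-matrix was computed for $gl(1|1)$ in \cite{Cai}, and a formula of Khoroshkin--Tolstoy type was proposed for $A(m,n)$ in \cite{St}. Arnaudon, Cramp\'e, Frappat and Ragoucy \cite{ACFR} treated $osp(1|2)$ and wrote $\cR_E$ as an infinite product of blocks with three factors each. We know of no formula for the orthosymplectic series in general, or for the exceptional superalgebras.

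In this paper we determine $\cR$ for all basic Lie superalgebras except those of type $A(n,n)$, whose Cartan matrix is singular. We remove the nodes of the Dynkin diagram one at a time, in such a way that each step has a nilradical $\fu^1\oplus\fu^2$ in which $\fu^2$ is zero or spanned by one even root vector $z$, of root $\theta$. Let $X$ and $z\otimes\bar z$ be the corresponding parts of the Casimir tensor, and let $z_1,\bar z_1$ be the first modes of $z,\bar z$. The step contributes to $\cR_E$ and $\cR_F$ the ordered product of the shifts of
\[
\Theta=\exp(-z\otimes\bar z_1)\,\exp\Big(-\frac{\arsinh\sqrt\tau}{\sqrt\tau}\,X\Big)\exp(-z_1\otimes\bar z),
\qquad \tau=\half(\theta,\theta)\,z\otimes\bar z .
\]
The precise statement is Theorem \ref{main}. Different roots are interlaced in this product, so it is not of the form excluded in \cite{AGW}. For $osp(1|2)$ the three factors follow the pattern of \cite{ACFR}, but the middle one is an algebraic function instead of a linear one. Section \ref{sec:osp} locates the discrepancy.

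The proof does not use dual bases. We characterise the triangular factors by the intertwining equation of \cite{GTLW}, and we separate Gauss factors by comparing weights, as in \cite{KT,EKP}. The block $\Theta$ is the leading coefficient of a super analogue of H.~Zhang's Theta series \cite{Z1}. These series were related to triangular $R$-matrices in \cite{Z2}, and computed for $Y(sl(n))$ by Milot \cite{Mi}; the Abelian case $\Theta=e^{-X}$ extends his formula. The main new point is the Heisenberg case, which we reduce to two first order differential equations and a symmetry. All infinite products are formal, in the topology of Section \ref{sec:double}.

\section{The super Yangian $Y(\fg)$}

Let $\fg$ be one of the superalgebras listed in the abstract, with non-zero odd part. Fix an even invariant form, a Cartan subalgebra $\fh$, and a positive system with simple roots $\alpha_i$, $i\in I$. The matrix $c_{ij}=(\alpha_i,\alpha_j)$ is invertible. Define $\omega_i\in\fh$ by $\alpha_j(\omega_i)=\delta_{ij}$. Choose simple root vectors with $(e_i,f_i)=1$ and put $h_i=[e_i,f_i]$. The node $i$ is \emph{black} if $\alpha_i$ is odd and $c_{ii}\neq0$. The Casimir tensor is $\Omega=\sum\Omega_\beta$ with $\Omega_\beta\in\fg_\beta\otimes\fg_{-\beta}$. Thus $\Omega_{-\alpha_i}=f_i\otimes e_i$ and $\Omega_{\alpha_i}=(-1)^{[i]}e_i\otimes f_i$, where $[i]$ is the parity of $\alpha_i$.

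Brackets, tensor products and anti-automorphisms are graded. Formulas with arbitrary elements of $\fg$ are written as if these were even; equivalently, odd elements are multiplied by odd Grassmann scalars. The generators $e_i,f_i$ keep their parity. We write $a\circ b$ for the graded anticommutator, $\mu$ for the multiplication, and $\Box a=a\otimes1+1\otimes a$.

Let $Q\supset Q^+$ be the root lattice and its positive cone. The \emph{weight} of a tensor is the weight $\beta$ of its first factor, and its \emph{$\omega$-weight} is $\beta(\omega)$. We call $\omega\in\fh$ \emph{dominant} if all $\alpha_i(\omega)$ are real and non-negative, and \emph{generic} if moreover $\beta(\omega)\neq0$ for $0\ne\beta\in Q$.

\begin{proposition}\label{exist}
There is a Hopf superalgebra $Y=Y(\fg)$, with a filtration $F_0\subset F_1\subset\cdots$, such that:
\begin{itemize}
\item[(Y1)] $F_0=U(\fg)$ and $\gr Y=U(\fg[t])$;
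\item[(Y2)] there is a linear map $J:\fg\to F_1$, where $J(x)$ has symbol $xt$, with
\[ [x,J(y)]=J([x,y]),\qquad \Delta J(x)=\Box J(x)+\half[x\otimes1,\Omega];\]
\item[(Y3)] for every positive system, the elements
\[T(h)=J(h)-v(h),\qquad v(h)=\frac14\sum_{\alpha>0}\alpha(h)\,\mu(\Omega_\alpha+\Omega_{-\alpha})\qquad(h\in\fh)\]
commute with each other.
\end{itemize}
For $sl(m|n)$ and $osp(N|2m)$ we take for $Y$ the RTT Yangian.
\end{proposition}

Property (Y2) gives
\begin{equation}\label{DeltaT}
\Delta T(h)=\Box T(h)-r(h)^{21},\qquad r(h)=\sum_{\alpha>0}\alpha(h)\,\Omega_\alpha .
\end{equation}

\pf It is enough to check (Y3) for one positive system. Indeed, reversing the multiples of a simple root $\alpha_i$ adds $\alpha_i(h)q$ to $T(h)$, where $q$ is a polynomial in $e_i,f_i$. This adds $[T(\alpha_i(h')h-\alpha_i(h)h'),q]$ to $[T(h),T(h')]$. That term vanishes by Lemma \ref{degone}(i) below, which uses only (Y2).

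For the RTT Yangians, (Y1) is the Poincar\'e--Birkhoff--Witt (PBW) theorem \cite{Gow,Mo,FT}. The coefficient of $u^{-2}$ in $\log L(u)$, projected onto $\fg$ and normalised, gives $J$. Modulo $U(\fh)$, the $T(h)$ are linear combinations of the $u^{-2}$ coefficients of the diagonal Gauss factor of $L(u)$, and these commute \cite{Gow,FT}.

For the exceptional superalgebras, apply the Etingof--Kazhdan functor \cite{EK} to $\fg[t]$ with its standard cobracket $\delta$, for which $\delta(xt)=[x\otimes1,\Omega]$. The functor is given by universal formulas, so it applies to Lie superbialgebras \cite{Ge,EG}. The term of order $\hbar^n$ contains $n$ cobrackets and lowers the $t$-degree by $n$. We may therefore set $\hbar=1$, which gives (Y1).

Symmetric $2$-cocycles of the coalgebra $U(\fg)$ are coboundaries. Hence each $xt$ has a lift with the coproduct required in (Y2), unique modulo $\fg$. These lifts form a self-extension of the adjoint module. The even part of $\fg$ is semisimple, so $\fh$ acts diagonally on it. A lift of the highest weight vector then generates a complement to $\fg$, and this defines $J$.

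Put $\phi=[T(h),T(h')]\in F_1$. Since $[J(h),v(h')]$ is symmetric in $h,h'$, we have $\phi=[J(h),J(h')]+[v(h),v(h')]$. This does not change if the positive system is replaced by its opposite. By (\ref{DeltaT}) for the two systems, the weights of $\Delta\phi-\Box\phi$ are both negative and positive, so $\phi$ is primitive. Primitive elements of $F_1$ lie in $\fg$ by (Y2), so $\phi\in\fh$. The Weyl group contains $-1$. The corresponding automorphism of $Y$ sends $J(h)$ to $-J(h)$ and fixes $v(h)$, so it fixes $\phi$. Hence $\phi=0$. \finproof

The data $(Y,\Delta^\op,-J)$ with the opposite positive system satisfy (Y1)--(Y3) too. This \emph{mirror symmetry} exchanges positive and negative root vectors.

We shall often use the following \emph{symbol argument}. By symmetrisation, $U(\fg[t])$ is a direct sum of subspaces indexed by multisets $\{\beta_1,\dots,\beta_p\}$ of weights of $\fg$. On such a subspace $\ad(\omega t)$ is the multiplication by $\sum\beta_a(\omega)t_a$, which is injective unless all $\beta_a(\omega)$ vanish. The same holds for $U(\fg[t])^{\otimes2}$. In particular, $\ad\Box T(\omega)$ is injective on tensors of non-zero $\omega$-weight in $Y\otimes Y$.

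\begin{lemma}\label{degone}
Let $\omega$ be a sum of distinct $\omega_i$ and let $\fg=\bigoplus\fg^n$ be the grading by $\omega$. Let $\sum l_a\otimes l^a$ be the part of $\Omega$ in $\fg^0\otimes\fg^0$, and put $x_1=[T(\omega),x]$ for $x\in\fg^1$. Then:
\begin{itemize}
\item[(i)] $T(\omega)$ commutes with $\fg^0$;
\item[(ii)] $[x_1,y]+[y_1,x]=\half\sum[x,l_a]\circ[y,l^a]$ for $x,y\in\fg^1$;
\item[(iii)] $[x_1,z]=\half\sum[x,l_a]\circ[z,l^a]$ for $x\in\fg^1$, $z\in\fg^2$ with $[x,z]=0$;
\item[(iv)] $[[T(\omega_i),e_i],f_i]=T(h_i)+\half h_i^2$.
\end{itemize}
\end{lemma}

\pf Let $C_\beta(x)$ be the component of weight $\beta$ of $[x\otimes1,\Omega]$. For a function $\epsilon$ of $\beta$, put $J_\epsilon(x)=J(x)+\frac14\sum\epsilon(\beta)\mu(C_\beta(x))$. The invariance of $\Omega$ gives, for $y\in\fg_\nu$,
\begin{multline}\label{master}
[y,J_\epsilon(x)]-J_{\epsilon'}([y,x])=\frac14\,\mu\sum_\beta\Big\{\big(\epsilon(\beta)-\epsilon'(\beta+\nu)\big)[y\otimes1,C_\beta(x)]\\
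+\big(\epsilon(\beta)-\epsilon'(\beta)\big)[1\otimes y,C_\beta(x)]\Big\}.
\end{multline}
Let $\epsilon_d(\beta)$ be the sign of $d/2-\beta(\omega)$, with value $0$ at $0$. Then $T(\omega)=J_{\epsilon_0}(\omega)$. The choice $(\epsilon,\epsilon')=(\epsilon_0,\epsilon_0)$ gives (i), and $(\epsilon_0,\epsilon_1)$ gives $x_1=J_{\epsilon_1}(x)$.

For $(\epsilon_1,\epsilon_2)$ and $(\epsilon_1,\epsilon_3)$, only the terms with $\beta(\omega)=0,1$ survive. These components of $[x\otimes 1,\Omega]$ are $-\sum l_a\otimes[x,l^a]$ and $\sum[x,l_a]\otimes l^a$. The first choice gives $[x_1,y]=J_{\epsilon_2}([x,y])+\frac14\sum[x,l_a]\circ[y,l^a]$, whence (ii). The second gives (iii).

For (iv), take $\epsilon=\epsilon'$ equal to $-1$ on positive roots and to $1$ otherwise. Then $T(h)=J_\epsilon(h)$ and $[T(\omega_i),e_i]=J_\epsilon(e_i)$. With $x=e_i$ and $y=f_i$, only $C_{\alpha_i}(e_i)=-e_i\otimes h_i$ contributes to (\ref{master}). \finproof

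\section{The double and its Gauss decomposition}\label{sec:double}

The coalgebra $Y$ is connected, since $F_0$ is. Let $Y^*$ be its full dual. We regard the convolution algebra $\Hom(Y,Y)$ as a completion of $Y\otimes Y^*$; the universal $R$-matrix $\cR$ is the identity map. The quantum double $D=Y\cdot Y^*\simeq Y\otimes Y^*$ is defined by the cross relations
\[\Delta^\op(m)\,\cR=\cR\,\Delta(m),\qquad m\in Y.\]
They are read in the completion of $Y\otimes D$ with respect to the left ideals $Y\otimes DV^\perp$, where $V$ runs over the finite-dimensional subcoalgebras of $Y$. Multiplication is continuous for this topology.

For $x\in\fg$, define derivations of $Y^*$ by $(\partial_x\varphi)(m)=\varphi(xm)$ and $(\partial'_x\varphi)(m)=\varphi(mx)$. Write $\Omega_\alpha=x_\alpha\otimes x^\alpha$. The cross relations for $x$ and $T(h)$ are
\begin{align}
[x,\varphi]&=\partial'_x\varphi-\partial_x\varphi,\label{crossx}\\
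[T(h),\varphi]&=\sum_{\alpha>0}\alpha(h)\big(x^\alpha\,\partial_{x_\alpha}\varphi-(\partial'_{x^\alpha}\varphi)\,x_\alpha\big)-\varphi\,\ad T(h).\label{crossT}
\end{align}

Let $\omega$ be dominant, and decompose $\fg=\bar\fu\oplus\fl\oplus\fu$ by the sign of the $\omega$-weight. Put $T=T(\omega)$, $r=r(\omega)$ and $\cD=\ad\Box T$. Let $Y_U$ and $Y_{\bar U}$ be the subalgebras generated by the spaces $(\ad T)^k\fu$ and $(\ad T)^k\bar\fu$, $k\ge0$, respectively. All maps $Y\to Y$ below are even and preserve weights.

\begin{proposition}\label{gauss}
(i) There is a unique factorisation $\cR=\cR_U\cR_L\cR_{\bar U}$ in which $\cR_U-1$, $\cR_L$ and $\cR_{\bar U}-1$ have positive, zero and negative $\omega$-weights. It satisfies
\begin{equation}\label{inter}
\cD\cR_U=r\,\cR_U,\qquad \cD\cR_L=0,\qquad \cD\cR_{\bar U}=-\cR_{\bar U}\,r^{21}.
\end{equation}
(ii) $\cD$ is injective on the maps $Y\to Y$ of a given non-zero $\omega$-weight.\\
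(iii) $\gr Y_U=U(\fu[t])$ and $\cR_U(m^+m^0m^-)=m^+\eps(m^0m^-)$ for $m^+\in Y_U$, $m^-\in Y_{\bar U}$ and $m^0$ of $\omega$-weight zero. The mirror statements hold for $Y_{\bar U}$ and $\cR_{\bar U}$.
\end{proposition}

\pf The algebra $\Hom(Y,Y)$ is complete for the filtration dual to the coradical filtration. So the factorisation is obtained, uniquely, by successive approximation. By (\ref{DeltaT}), $\cD\cR=r\cR-\cR r^{21}$. Multiply this by $\cR_U^{-1}$ on the left and by $(\cR_L\cR_{\bar U})^{-1}$ on the right. Separating positive, zero and negative $\omega$-weights gives (\ref{inter}).

Choose a PBW decomposition $Y=V_U\otimes V_L\otimes V_{\bar U}$. Here $V_U\subset Y_U$ is spanned by the ordered monomials in the $(\ad T)^kx_\alpha$, the space $V_{\bar U}$ is defined likewise, and $V_L$ is a weight-preserving lift of $U(\fl[t])$. The sum $\bar\fu Y^*+Y^*\fu+Y^*$ is direct in $D$.

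By (\ref{crossT}), the equation $\cD\Phi=0$ therefore says that $\Phi$ kills $\fu Y+Y\bar\fu$ and commutes with $\ad T$. Such a map is determined by its restriction to $V_L$, which proves (ii).

Likewise, $\cD\cR_U=r\cR_U$ says that $\cR_U$ is left $\fu$-linear, kills $Y\bar\fu$ and commutes with $\ad T$. Hence it is left $Y_U$-linear and kills $Y(Y_{\bar U}\cap\ker\eps)$. It equals $\eps$ in $\omega$-weight zero. This gives the formula in (iii), and shows that $Y_U=\cR_U(Y)=V_U$. \finproof

For generic $\omega$ we write the factorisation as $\cR=\cR_E\cR_H\cR_F$ and the two subalgebras as $Y^\pm$. The weights of $\cR_E$ and $\cR_F$ lie in $\pm Q^+$. In this case the proof gives (\ref{inter}) for every $T(h)$ and $r(h)$.

For $J\subset I$, let $\Phi[J]$ be the sum of the components of $\Phi$ whose weights are combinations of the $\alpha_j$, $j\in J$. This truncation is multiplicative on elements with weights in $Q^+$, and on those with weights in $-Q^+$. If $\omega$ is dominant and $J=\{j:\alpha_j(\omega)=0\}$, uniqueness in (i) gives
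\begin{equation}\label{levi}
\cR_E=\cR_U\,\cR_E[J],\qquad \cR_F=\cR_F[J]\,\cR_{\bar U}.
\end{equation}

\section{The Drinfel'd realisation}

\subsection{Positive modes}

For $k\geq0$ put
\[e_{i,k}=(\ad T(\omega_i))^ke_i,\qquad f_{i,k}=(-\ad T(\omega_i))^kf_i,\qquad h_{i,k}=[e_{i,k},f_i],\]
and let $h_i(u)=1+\sum h_{i,k}u^{-k-1}$. By Lemma \ref{degone}(i) and (Y3),
\begin{equation}\label{Tshift}
[T(h),e_{i,k}]=\alpha_i(h)e_{i,k+1},\qquad [T(h),f_{i,k}]=-\alpha_i(h)f_{i,k+1}.
\end{equation}
Hence the $e_{i,k}$ generate $Y^+$ and the $f_{i,k}$ generate $Y^-$. We say that an operator \emph{acts on $e_j$ as $p(\xi)=\sum p_n\xi^n$} if it sends each $e_{j,k}$ to $\sum p_ne_{j,k+n}$, and likewise for $f_j$. With $c=c_{ij}$, set
\[
\psi_{ij}(w)=\frac{(w+c)(w-c/2)}{(w-c)(w+c/2)}\ \text{ if $i=j$ is black},\qquad
\psi_{ij}(w)=\frac{w+c/2}{w-c/2}\ \text{ otherwise}.
\]
The next relations are known for the classical series. We derive them from (Y1)--(Y3), adapting \cite{Le,GNW}, in order to include the exceptional types.

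\begin{proposition}\label{drin}
One has $[e_{i,k},f_{j,l}]=\delta_{ij}h_{i,k+l}$. The $h_{i,k}$ commute with each other and with the $T(h)$. Conjugation by $h_i(u)$ acts on $e_j$ as $\psi_{ij}(u-\xi)$ and on $f_j$ as $\psi_{ij}(u-\xi)^{-1}$.
\end{proposition}

\pf For $osp(1|2)$ these are the relations of \cite{ACFR}, proved in full in \cite{MR}; the generators agree with ours up to a shift of $u$. Assume now that the rank is at least two. Then every node $i$ has a neighbour $j\neq i$ with $c_{ij}\ne0$.

\emph{Distinct nodes.} Let $i\neq j$ and $c=c_{ij}$. Apply Lemma \ref{degone}(ii) to $e_i,e_j$ with $\omega=\omega_i+\omega_j$. Only $\fh$ contributes to the sum, since the negative root vectors of $\fg^0$ commute with $e_i$ and $e_j$. Acting with $T(\omega_i)$ and $T(\omega_j)$, we get
\[[e_{i,k+1},e_{j,l}]-[e_{i,k},e_{j,l+1}]=\tfrac c2\,e_{i,k}\circ e_{j,l}.\]
The same holds for the $f$'s with $-c$ in place of $c$. Similarly $[e_{i,k},f_{j,l}]=0$.

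Define a linear map $H_i$ by $H_i(\xi^k\eta^l)=[e_{i,k},f_{i,l}]$. Use the variables $\xi',\eta'$ for $e_j,f_j$ and $H_j$, and extend products linearly to polynomials $q$ in all the variables. Bracketing the above relations with $f_{i,m}$, respectively $e_{i,m}$, gives
\begin{equation}\label{exch}
\begin{aligned}
H_ie_j\big((\xi-\xi'-\tfrac c2)q\big)&=e_jH_i\big((\xi-\xi'+\tfrac c2)q\big),\\
H_if_j\big((\eta-\eta'+\tfrac c2)q\big)&=f_jH_i\big((\eta-\eta'-\tfrac c2)q\big).
\end{aligned}
\end{equation}
Hence $H_iH_j((A+B)q)=H_jH_i((A-B)q)$, where
\[A=(\xi-\xi')(\eta-\eta')-\tfrac{c^2}4,\qquad B=\tfrac c2\big((\xi-\eta)-(\xi'-\eta')\big).\]

We show by induction on $n$ that $H_i((\xi-\eta)p)=0$ for $\deg p<n$, and that $[h_{i,a},h_{j,b}]=0$ for $i\ne j$, $a+b\le n$. The case $n=1$ holds because $T(\omega_i)$ and $h_{i,1}$ have weight zero. Assume the claim for $n$, and put $u_a=[h_{i,a},h_{j,n+1-a}]$. Take $q=\xi^{a-1}\xi'^{\,n-a}$ with $1\le a\le n$. The $B$-terms vanish, and there remains $u_{a+1}-2u_a+u_{a-1}=0$. As $u_0=u_{n+1}=0$, all the $u_a$ vanish. For a neighbour $j$ and a monomial $p$ of degree $n$, Lemma \ref{degone}(iv) now gives
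\[0=[h_{j,1},H_i(p)]=c_{ij}[T(\omega_i),H_i(p)]=c_{ij}H_i((\xi-\eta)p).\]
This completes the induction. Thus $[e_{i,k},f_{i,l}]=h_{i,k+l}$ commutes with every $T(h)$, and (\ref{exch}) is the conjugation rule for $i\neq j$.

\emph{One node.} Drop the index $i$, put $c=c_{ii}$, and write $e(\xi_1^k\xi_2^l)=e_ke_l$. We claim that $e(\rho(\xi_1-\xi_2))=0$, where $\rho(w)$ is $w-c/2$ for an even node, $1$ for an isotropic node, and $(w-c)(w+c/2)$ for a black node. The first case is Lemma \ref{degone}(ii), and the second is $e_0^2=0$.

For a black node, the PBW basis of $Y^+$ gives a relation
\[e_2e_0+e_0e_2-2e_1^2=a\,e_1e_0+a'e_0e_1+b\,e_0^2\]
in which the three monomials on the right are independent. Its bracket with $f_0$ is
\[[h_2,e_0]=2[h_1,e_1]-ce_2+a(h_1e_0-e_1h_0)+a'(h_0e_1-e_0h_1)+bc\,e_0 .\]
Lemma \ref{degone} also gives $[h_1,e_l]=ce_{l+1}+\frac c2h_0\circ e_l$ and $[e_1,e_0^2]=2c\,e_0^3$. Bracket the last relation with $f_1$, move the $h_k$ to the right, and apply $\cR_E$, which kills the terms ending with some $h_k$. After division by $c$ the result is
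\[e_2e_0+e_0e_2-2e_1^2+(\tfrac c2+2a')e_1e_0+(2a-\tfrac c2)e_0e_1+\big(\tfrac c2(5a-a')+2b-3c^2\big)e_0^2=0 .\]
Comparing the two quadratic relations yields $a=-a'=c/2$ and $b=c^2/2$. This proves the claim.

For a neighbour $j$, the logarithm of conjugation by $h_j(u)$ is a derivation acting on $e_i$ as $\log\psi_{ji}(u-\xi)$. Its coefficients provide derivations acting as $\xi^n$ for every $n$. Hence $e(\rho(\xi_1-\xi_2)\,p)=0$ for every symmetric polynomial $p$. Bracket these relations with all the $f_m$. Since symmetric polynomials and $\xi_1$ generate $\CC[\xi_1,\xi_2]$, we obtain the negative powers of $u$ in
\[\rho(u-\xi)\,h(u)e=-(-1)^{[i]}\rho(\xi-u)\,e\,h(u),\]
where $\xi$ shifts the modes of $e$. The other powers are the known formulas for $[h_0,e_l]$ and $[h_1,e_l]$. This is the conjugation rule for $e_i$, and its mirror image is the rule for $f_i$. Finally, these rules show that conjugation by $h_i(u)$ fixes $H_i(p)$, because $H_i$ kills the multiples of $\xi-\eta$. \finproof

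Let $Y^0$ be the polynomial algebra generated by the $h_{i,k}$. Then $Y=Y^+\otimes Y^0\otimes Y^-$. By the symbol argument, $Y^0$ is the centraliser of $T(\omega)$ for generic $\omega$. Put
\[B_{ij}(v)=\frac2v\Big(\sinh c_{ii}v-\sinh\frac{c_{ii}v}2\Big)\ \text{ if $i=j$ is black},\qquad
B_{ij}(v)=\frac2v\sinh\frac{c_{ij}v}{2}\ \text{ otherwise}.\]
These are the Borel transforms of the $\log\psi_{ij}$. Since $B(0)=(c_{ij})$ is invertible, we can define $t_{j,n}\in Y^0$ by
\begin{equation}\label{tdef}
\log h_i(u)=\sum_{k\ge0}a_{i,k}u^{-k-1},\qquad
\sum_{n\ge0}t_{j,n}\frac{v^n}{n!}=\sum_i\big(B(v)^{-1}\big)_{ji}\sum_{k\ge0}a_{i,k}\frac{v^k}{k!}.
\end{equation}
The $t_{j,n}$ generate $Y^0$ freely, and $\ad t_{j,n}$ acts on $e_l$ as $\delta_{jl}\xi^n$ and on $f_l$ as $-\delta_{jl}\xi^n$.

We need the analogue of Knight's estimate \cite{Kn}. Applying $\ad\Delta T(\omega_i)$ repeatedly to $\Box e_i$ gives
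\[\Delta e_{i,k}\equiv\Box e_{i,k}+\sum_{a+b=k-1}h_{i,a}\otimes e_{i,b}\]
modulo weights in $-Q^+\setminus\{0\}$. Bracketing with $\Box f_i$, we get, modulo the same weights,
\begin{equation}\label{knight}
\Delta h_i(u)\equiv h_i(u)\otimes h_i(u),\qquad \Delta t_{j,n}\equiv\Box t_{j,n}.
\end{equation}

\begin{lemma}\label{iota}
There are anti-automorphisms $\iota$ of $Y^+$ and $Y^-$ which multiply $e_{j,k}$ and $f_{j,k}$ by $(-1)^{k+1}$.
\end{lemma}

\pf Together with $h_j(u)\mapsto h_j(-u)$, this assignment preserves the relations among the $e,f,h$ in Proposition \ref{drin}, because $\psi_{ij}(w)\psi_{ij}(-w)=1$. Let $p$ be a polynomial of positive weight in the $e_{j,k}$ which vanishes in $Y$. Those relations give an identity $[f_j,p]=p_{-1}+\sum_k p_kh_{j,k}$, with polynomials $p_k$ of smaller height. Each $p_k$ vanishes in $Y$ by the triangular decomposition. By induction $\iota(p_k)=0$, so $\iota(p)$ commutes with every $f_j$.

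If $\iota(p)\neq0$, its symbol gives a non-constant element $G\in S(\fn^+[t])$ killed by all $\ad f_j$, where $\fn^+$ is the sum of the positive root spaces. Take $\alpha$ of minimal height such that $G$ depends on a variable $x_\alpha t^k$, and take $j$ with $[f_j,x_\alpha]\ne0$. The coefficient of the new variable $[f_j,x_\alpha]t^k$ in $[f_j,G]$ is $\partial G/\partial(x_\alpha t^k)\neq0$, a contradiction. The case of $Y^-$ is the mirror image. \finproof

\subsection{Negative modes and shifts}

Define $f_{i,-k-1},e_{i,-k-1}\in Y^*$ by the components of weights $\pm\alpha_i$ of $\cR_E$ and $\cR_F$:
\begin{equation}\label{neg}
\cR_E^{(\alpha_i)}=-(-1)^{[i]}\sum_{k\ge0}e_{i,k}\otimes f_{i,-k-1},\qquad
\cR_F^{(-\alpha_i)}=-\sum_{k\ge0}f_{i,k}\otimes e_{i,-k-1}.
\end{equation}
Up to sign, these functionals are the PBW coefficients of $e_{i,k}$ and $f_{i,k}$. They vanish on $F_{k-1}$. By (\ref{inter}), the relations (\ref{Tshift}) hold for all $k\in\ZZ$. Let $N^+$ and $N^-$ be the subalgebras of $D$ generated by the $e_{i,k}$ and by the $f_{i,k}$, $k\in\ZZ$. Finally put
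\[h_{i,-k-1}=[e_i,f_{i,-k-1}],\qquad h_i^-(u)=1-\sum_{k\ge0}h_{i,-k-1}u^k .\]

\begin{proposition}\label{shift}
For each $i\in I$ there are automorphisms $\sigma_i$ of $N^+$ and $N^-$ with
\[\sigma_i(e_{j,k})=e_{j,k+\delta_{ij}},\qquad \sigma_i(f_{j,k})=f_{j,k-\delta_{ij}}\qquad(k\in\ZZ).\]
They commute with $\ad T(h)$.
\end{proposition}

\pf Consider the homomorphism
\begin{equation}\label{twist}
\Delta_D(m)=\cR_E^{-1}\Delta^\op(m)\cR_E=\cR_H\cR_F\,\Delta(m)\,\cR_F^{-1}\cR_H^{-1}.
\end{equation}
Compare the weights of the two expressions. By (\ref{knight}), $\Delta_D(t_{i,n})=\Box t_{i,n}$. Also $\Delta_D(f_j)$ has only the weights $-\alpha_j$ and $0$, which we read from (\ref{neg}). Applying $\Delta_D T(\omega_j)=\Box T(\omega_j)$, we find
\[\Delta_D(f_{j,l})=\Box f_{j,l}+\sum_{k\ge0}h_{j,k}\otimes f_{j,l-k-1}\qquad(l\ge0).\]
Bracketing with $\Box t_{i,n}$ shows that $\ad t_{i,n}$ acts as $-\delta_{ij}\xi^n$ on the negative modes of $f_j$ too. Set
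\begin{equation}\label{Sdef}
S_i(v)=\exp\Big(-\sum_{n\ge1}\frac{t_{i,n}}{n}\,v^{-n}\Big).
\end{equation}
Then $\Ad S_i(v)^{-1}$ acts on $f_j$ as $1-\delta_{ij}\xi/v$. On $\omega_i$-weight $-n$ it is a polynomial in $v^{-1}$ of degree at most $n$. Its coefficients of $(-v)^{-n}$ define a surjective endomorphism $\rho_i$ of $N^-$, which raises the modes of $f_i$ by one.

On $Y^-$, the component of weight zero of $\Delta_D$ is multiplicative. Apply to its first factor the character $h_j(u)\mapsto(1+a/u)^{\lambda_j}$ of $Y^0$, where $\lambda_j\in\ZZ_{\ge0}$. We get a homomorphism $Y^-\to N^-$ acting on $f_j$ as $(1+a/\xi)^{\lambda_j}$. Its top coefficients in $a$ define a homomorphism $\sigma^\lambda$ which lowers the modes of $f_j$ by $\lambda_j$. We have $\prod_j\rho_j^{\lambda_j}\,\sigma^\lambda={\rm id}$, and every element of $N^-$ lies in $\sigma^\lambda(Y^-)$ for large $\lambda$. So $\rho_i$ is injective, and we put $\sigma_i=\rho_i^{-1}$.

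For $N^+$ the argument is the same, with $\cR_F\Delta(m)\cR_F^{-1}$ in place of $\Delta_D(m)$. The last assertion is checked on generators. \finproof

\section{Universal $R$-matrix}

\subsection{The factor $\cR_H$}

The following formula is the super analogue of that of \cite{KT,We}.

\begin{theorem}\label{RH}
With $t_{j,n}$ given by (\ref{tdef}) and $\log h_j^-(u)=\sum_{n\geq0} b_{j,n}u^n$, one has
\begin{equation}\label{eqRH}
\cR_H=\exp\Big(\sum_{j\in I}\sum_{n\ge0}t_{j,n}\otimes b_{j,n}\Big).
\end{equation}
\end{theorem}

\pf Let $\cI=(Y^+\cap\ker\eps)Y+Y(Y^-\cap\ker\eps)$. It is a complement to $Y^0$. It is also a coideal, because its two summands contain all elements of weights outside $-Q^+$ and outside $Q^+$, respectively.

By (\ref{inter}), $\cR_H$ kills $\cI$ and commutes with $\ad T(h)$, so it preserves $Y^0$. From $\cR=\cR_E\cR_H\cR_F$ we get $\cR_H(m)\equiv m$ modulo $\cI$. Thus $\cR_H$ is the projection onto $Y^0$ along $\cI$.

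By (\ref{knight}), $Y/\cI$ is the polynomial coalgebra on the primitive elements $t_{j,n}$. Hence $\cR_H=\exp(\sum t_{j,n}\otimes t^*_{j,n})$, where the commuting functionals $t_{j,n}^*$ are the coefficients of the linear monomials. The component of weight $\alpha_j$ of (\ref{twist}) for $m=e_j$ reads
\[\cR_H(e_j\otimes1)\cR_H^{-1}=e_j\otimes1-\sum_{k\ge0}e_{j,k}\otimes h_{j,-k-1}.\]
This says that $\exp(\sum_n t^*_{j,n}u^n)=h_j^-(u)$. \finproof

\subsection{The blocks}

\begin{definition}
Let $i\in J\subset I$. Let $\fu^d$ be spanned by the vectors of the positive roots which are supported on $J$ and contain $\alpha_i$ with coefficient $d$, and let $\bar\fu^d$ be the opposite space. The pair $(J,i)$ is \emph{admissible} if $\fu^d=0$ for $d\geq3$, and $\fu^2$ is zero or is spanned by the vector $z$ of an even root $\theta$.
\end{definition}

Fix an admissible pair and put $T=T(\omega_i)$, $\cD=\ad\Box T$ and $\sigma=\sigma_i$. Let $X$ and $z\otimes\bar z$ be the parts of $\Omega$ in $\fu^1\otimes\bar\fu^1$ and $\fu^2\otimes\bar\fu^2$. If $\fu^2=0$ we set $z=\bar z=0$. Define
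\[z_1=\half[T,z],\quad \bar z_1=-\half[T,\bar z],\quad P=z\otimes\bar z_1,\quad P'=z_1\otimes\bar z,\quad \tau=2\gamma\,z\otimes\bar z,\]
where $\gamma=(\theta,\theta)/4\ne0$. The \emph{block} of $(J,i)$ and its shifts are
\begin{equation}\label{Theta}
\Theta=e^{-P}\,e^{-\lambda X}\,e^{-P'},\qquad
\lambda=\frac{\arsinh\sqrt\tau}{\sqrt\tau}=1-\frac\tau6+\cdots,\qquad
\Theta_k=(\sigma^k\otimes\sigma^{k+1})\Theta\quad(k\in\ZZ).
\end{equation}
Thus $\Theta_k$ is obtained by writing $\Theta$ in the generators, raising the modes of $e_i$ by $k$ and lowering those of $f_i$ by $k+1$.

We collect the relations that we need. For $j\in J\setminus\{i\}$ the vectors $e_j,f_j$ commute with $z$, so $(\theta,\alpha_j)=0$. Hence $(\theta,\alpha)=2\gamma$ for every root $\alpha$ of $\fu^1$. Let $x\in\fu^1$ and $y\in\bar\fu^1$. Then $[[x,\bar z],z]=2\gamma x$ and $[[y,z],\bar z]=2\gamma y$. The invariance of $\Omega$ gives
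\begin{equation}\label{Xrel}
[X,x\otimes1]=z\otimes[x,\bar z],\qquad [X,1\otimes y]=[y,z]\otimes\bar z .
\end{equation}
In Lemma \ref{degone}(iii) only $\fh$ contributes. Indeed, root vectors of $\fg^0$ supported on $J$ commute with $z$, and negative ones not supported on $J$ commute with both $x$ and $z$. So $[x_1,z]=2\gamma xz$. Applying $\ad T$ to $[x,z]=0$, and using $\fu^2=[\fu^1,\fu^1]$ and the mirror symmetry, we obtain
\begin{equation}\label{Krel}
[z_1,x]=\gamma zx,\quad [z_1,z]=2\gamma z^2,\qquad [\bar z_1,y]=-\gamma\bar zy,\quad[\bar z_1,\bar z]=-2\gamma\bar z^2 .
\end{equation}

Let $M=Y_U[J]$ and $\bar M=Y_{\bar U}[J]$, for $\omega=\omega_i$. By Proposition \ref{gauss}(iii), $M$ has a PBW basis in the generators $\sigma^k(\fu^1),\sigma^k(z),\sigma^k(z_1)$, $k\geq0$, taken in any order. The same holds for $\bar M$, with $\sigma^{-k}$. By (\ref{Krel}), the monomials in the generators with $k=0$ span subalgebras $K\subset M$ and $\bar K\subset\bar M$.

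For $k\ge1$, the space $\sigma^k(\bar\fu^1)$ is obtained from $f_{i,-k}$ by brackets with $\fg$. The elements $\sigma^k(\bar z)$ and $\sigma^k(\bar z_1)$ are sums of brackets of this space with $\sigma^k(\bar\fu^1)$ and $\sigma^{k-1}(\bar\fu^1)$, respectively. By (\ref{crossx}) and the mirror argument,
\begin{equation}\label{indual}
\sigma^k(\bar K),\ \sigma^{-k}(K)\subset Y^*\qquad(k\ge1),
\end{equation}
and the elements of non-zero weight of these spaces vanish on $F_{k-2}$. Ordering the PBW generators suitably, we get
\begin{equation}\label{split}
\sigma(\bar M)=\bar M\cdot\sigma(\bar K)\simeq\bar M\otimes\sigma(\bar K),\qquad
\sigma^{-1}(M)=\sigma^{-1}(K)\cdot M\simeq\sigma^{-1}(K)\otimes M .
\end{equation}

\begin{theorem}\label{block}
Let $r_k=(\sigma^k\otimes\sigma^k)(X+2z\otimes\bar z)$. Then, for all $k\in\ZZ$,
\begin{equation}\label{tele}
\cD\Theta_k=r_k\Theta_k-\Theta_k\,r_{k+1}.
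\end{equation}
\end{theorem}

\pf Put $r'=(1\otimes\sigma^{-1})r_0$ and $r''=(\sigma\otimes1)r_0$. It is enough to show that $\Theta$ solves
\begin{equation}\label{Phieq}
\cD\Phi=r'\Phi-\Phi r'' .
\end{equation}
We look for $\Phi=1+\sum_{n\ge1}\Phi^{(n)}$ with $\Phi^{(n)}\in Y\otimes Y$ of $\omega_i$-weight $n$. By the symbol argument there is at most one such solution. We first construct it and then identify it.

\emph{Step 1: a solution exists, with $\Phi^{(n)}\in M\otimes\bar M$.}
Let $S=S_i(v)$ be the series (\ref{Sdef}). Following \cite{Z1}, set
\[\Psi=(1\otimes S)^{-1}\Delta^\op(S)(S\otimes1)^{-1}\in(Y\otimes Y)[[v^{-1}]].\]
By (\ref{knight}), $\Psi-1$ has weights in $Q^+\setminus\{0\}$. Since $S$ commutes with $T(h)$,
\[[\Box T(h),\Psi]=(1\otimes\Ad S^{-1})(r(h))\,\Psi-\Psi\,(\Ad S\otimes1)(r(h)).\]
Truncate to $I\setminus\{i\}$, where $\Ad S$ acts trivially, and take $h$ generic. A non-constant component of minimal height would be killed by $\ad\Box T(h)$. Hence $\Psi[I\setminus\{i\}]=1$.

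Now take $h=\omega_i$ and truncate to $J$. The two coefficients in the equation lie in $(M\otimes\bar M)[v^{-1}]$. In $\omega_i$-weight $d$ they have degree at most $d$, and their coefficients of $(-v)^{-d}$ are the components of $r'$ and $r''$. By the symbol argument, in non-zero $\omega_i$-weight $\cD$ is injective both on $Y\otimes Y$ and on its quotient by $M\otimes\bar M$. By induction on $n$, the component $\Psi[J]^{(n)}$ therefore lies in $(M\otimes\bar M)[v^{-1}]$ and has degree at most $n$. Let $\Phi^{(n)}$ be its coefficient of $(-v)^{-n}$. Then (\ref{Phieq}) holds, and $\Phi^{(1)}=-X$.

\emph{Step 2: $\Phi^{(n)}\in K\otimes\bar K$.}
The element $\Phi_0=(1\otimes\sigma)\Phi$ satisfies $\cD\Phi_0=r_0\Phi_0-\Phi_0r_1$. Assume that $\Phi^{(m)}\in Y\otimes\bar K$ for $m<n$. Then $\cD\Phi_0^{(n)}\in Y\otimes F_0Y^*$ by (\ref{indual}).

Expand the second factor of $\Phi_0^{(n)}$ according to (\ref{split}). Suppose that non-constant monomials of $\bar M$ occur, and let $p$ be their largest filtration degree. By (\ref{crossT}), $[T,Y^*]\subset F_0Y^*$. The symbol argument then gives $\cD\Phi_0^{(n)}\notin Y\otimes F_pY^*$, a contradiction. So $\Phi^{(n)}\in Y\otimes\bar K$.

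The same argument applies to the first factor of $\Phi_{-1}=(\sigma^{-1}\otimes1)\Phi$, which satisfies $\cD\Phi_{-1}=r_{-1}\Phi_{-1}-\Phi_{-1}r_0$. It gives $\Phi^{(n)}\in K\otimes Y$.

\emph{Step 3: two differential equations.}
Let $x\in\fu^1$ and $y\in\bar\fu^1$. We have $[T,\sigma(\bar K)]\subset\sigma(\bar M)$. Comparing (\ref{crossT}) with (\ref{split}) shows that $\partial_x$ preserves $\sigma(\bar K)$. Likewise $\partial'_y$ preserves $\sigma^{-1}(K)$. Through $\sigma$ we regard them as derivations of $\bar K$ and $K$.

Take the $\bar\fu Y^*$-component of the equation for $\Phi_0$, and the $Y^*\fu$-component of the equation for $\Phi_{-1}$. By (\ref{crossT}) we get
\begin{equation}\label{pde}
(1\otimes\partial_x)\Phi=(x\otimes1)\Phi,\qquad (\partial'_y\otimes1)\Phi=\Phi\,(1\otimes y).
\end{equation}
In weight one these say that $(1\otimes\partial_x)X=-x\otimes1$ and $(\partial_y'\otimes1)X=-1\otimes y$. If $\fu^2=0$, then $\bar K=S(\bar\fu^1)$ and the $\partial_x$ are its partial derivatives. The first equation then gives $\Phi=e^{-X}=\Theta$.

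Assume from now on that $\fu^2\ne0$. Since $z$ and $\bar z$ are sums of brackets, $\partial_x\bar z=\partial'_yz=0$. Differentiate the relations
\[[1\otimes\bar z_1,X]=-\gamma(1\otimes\bar z)X,\qquad [z_1\otimes1,X]=\gamma(z\otimes1)X\]
and compare with (\ref{Xrel}). This gives
\[\partial_x\bar z_1=-\half[x,\bar z],\qquad \partial'_yz_1=\half[y,z].\]
Some commutator $[\partial_x,\partial_{x'}]$ thus sends $\bar z_1$ to $1$ and kills $\bar\fu^1$ and $\bar z$. On symmetrised monomials in $\bar\fu^1$, the $\partial_x$ act as partial derivatives. So the common kernel of the $\partial_x$ in $\bar K$ is $\CC[\bar z]$. Likewise, that of the $\partial_y'$ in $K$ is $\CC[z]$.

\emph{Step 4: solution of (\ref{pde}).}
Put $\partial=1\otimes\partial_x$, $a=x\otimes1$ and $b=z\otimes[x,\bar z]$. The element $\tau$ commutes with $X,a,b$, and
\begin{gather*}
\partial X=-a,\qquad\partial P=-\half b,\qquad \partial P'=\partial\tau=0,\qquad [X,a]=b,\qquad[X,b]=\tau a,\\
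[P,a]=0,\qquad[P,b]=-\half\tau b,\qquad[P,\tau]=-\tau^2 .
\end{gather*}
It follows that $e^{sP}be^{-sP}=(1+s\tau)^{-1/2}b$. Therefore
\begin{align*}
e^{P}\,\partial e^{-P}&=\frac12\int_0^1e^{sP}be^{-sP}ds=\frac{\sqrt{1+\tau}-1}{\tau}\,b,\\
(\partial e^{-\lambda X})\,e^{\lambda X}&=\lambda\int_0^1e^{-s\lambda X}ae^{s\lambda X}ds
=\frac{\sinh(\lambda\sqrt\tau)}{\sqrt\tau}\,a-\frac{\cosh(\lambda\sqrt\tau)-1}{\tau}\,b .
\end{align*}
By the choice of $\lambda$, the sum of these two expressions is $a$. So $e^{-P}e^{-\lambda X}$ solves the first equation (\ref{pde}).

For the second, put $\partial'=\partial'_y\otimes1$, $a'=1\otimes y$ and $b'=[y,z]\otimes\bar z$. Now
\begin{gather*}
\partial'X=-a',\qquad \partial'P'=\half b',\qquad \partial'P=\partial'\tau=0,\qquad [X,a']=b',\qquad [X,b']=\tau a',\\
[P',a']=0,\qquad [P',b']=\half\tau b',\qquad [P',\tau]=\tau^2 .
\end{gather*}
The same integrals give $e^{\lambda X}\partial'e^{-\lambda X}+(\partial'e^{-P'})e^{P'}=a'$. So $e^{-\lambda X}e^{-P'}$ solves the second equation.

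Write
\[\Phi=e^{-P}e^{-\lambda X}\,G\,e^{-P'}=e^{-P}\,G'\,e^{-\lambda X}e^{-P'}.\]
Then $\partial G=0$ and $\partial'G'=0$. So the components of $G$ lie in $K\otimes\CC[\bar z]$ and those of $G'$ in $\CC[z]\otimes\bar K$. Moreover $G'=e^{-\lambda X}Ge^{\lambda X}$. If the components of $G$ of $\omega_i$-weight less than $n$ lie in $\CC[\tau]$, they commute with $X$. Then $G^{(n)}=G'^{(n)}\in\CC[z]\otimes\CC[\bar z]$, so $G^{(n)}\in\CC[\tau]$. By induction, $G\in1+\tau\CC[[\tau]]$.

\emph{Step 5: $G=1$.}
Let $\kappa$ be the anti-automorphism equal to $(-1)^n\iota\otimes\iota$ in $\omega_i$-weight $n$, with $\iota$ as in Lemma \ref{iota}. The map $\iota$ is $-1$ on root vectors and anticommutes with $\ad T$. On $\omega_i$-weight $\pm n$ it commutes with $\sigma^{\pm1}$ up to the sign $(-1)^n$. Hence $\kappa$ anticommutes with $\cD$, fixes $r',r'',\tau$, and changes the signs of $X,P,P'$.

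Applying $\kappa$ to (\ref{Phieq}) and inverting, we see that
\[\kappa(\Phi)^{-1}=e^{-P}e^{-\lambda X}G^{-1}e^{-P'}\]
also solves (\ref{Phieq}). By uniqueness $G=G^{-1}$. Thus $G=1$ and $\Phi=\Theta$. \finproof

\subsection{Construction of the universal $R$-matrix}

An enumeration $i_1,\dots,i_n$ of $I$ is \emph{admissible} if every pair $(I_s,i_s)$ is admissible, where $I_s=\{i_1,\dots,i_s\}$. Let $\Theta_{s,k}$ be the shifted blocks (\ref{Theta}) of this pair.

\begin{theorem}\label{main}
Let $\fg$ be $sl(m|n)$ with $m\ne n$, $osp(N|2m)$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. For every positive system, the universal $R$-matrix of the double of $Y(\fg)$ is $\cR=\cR_E\cR_H\cR_F$, with $\cR_H$ given by (\ref{eqRH}). The other two factors are as follows.

(i) For an admissible enumeration,
\begin{equation}\label{REF}
\cR_E=\prod_{1\le s\le n}^{\longleftarrow}\big(\Theta_{s,0}\,\Theta_{s,1}\,\Theta_{s,2}\cdots\big),\qquad
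\cR_F=\prod_{1\le s\le n}^{\longrightarrow}\big(\cdots\Theta_{s,-2}\,\Theta_{s,-1}\big)^{21},
\end{equation}
where $s$ decreases from left to right in $\cR_E$ and increases in $\cR_F$.

(ii) Admissible enumerations exist for every positive system of $sl(m|n)$ and $osp(N|2m)$, and for the distinguished system of $D(2,1;\alpha)$, $F(4)$ and $G(3)$.

(iii) Any positive system is reached from one of these by successively reversing the multiples of a simple root $\alpha_i$. Under one such step the factors become
\[\cR'_E=\cR_E\;\cR_E[\{i\}]^{-1}\,\cR'_E[\{i\}],\qquad \cR_F'=\cR'_F[\{i\}]\;\cR_F[\{i\}]^{-1}\,\cR_F .\]
The rank one factors here are the products over $k$ in (\ref{REF}) for the pair $(\{i\},i)$, taken in the old and in the new system.
\end{theorem}

\pf (i) Let $(J,i)$ be admissible. By (\ref{indual}) and the sentence following it, $\Theta_k-1$ and $r_k$ tend to zero as $k\to\infty$, and their flips tend to zero as $k\to-\infty$. So the infinite products converge in $\Hom(Y,Y)$. Equation (\ref{tele}) telescopes:
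\[\cD(\Theta_a\cdots\Theta_{b-1})=r_a\,\Theta_a\cdots\Theta_{b-1}-\Theta_a\cdots\Theta_{b-1}\,r_b .\]
Hence $\Pi=\Theta_0\Theta_1\cdots$ and $\Pi'=(\cdots\Theta_{-2}\Theta_{-1})^{21}$ satisfy
\[\cD\Pi=r_0\Pi,\qquad \cD\Pi'=-\Pi'r_0^{21}.\]
These are the truncations to $J$ of the equations (\ref{inter}) for $\omega=\omega_i$. By Proposition \ref{gauss}(ii) and induction on the $\omega_i$-weight, $\Pi=\cR_U[J]$ and $\Pi'=\cR_{\bar U}[J]$. Truncating (\ref{levi}) to $J$, we obtain
\[\cR_E[J]=\Pi\;\cR_E[J\setminus\{i\}],\qquad \cR_F[J]=\cR_F[J\setminus\{i\}]\;\Pi'.\]
Apply this to $(I_s,i_s)$ for $s=n,\dots,1$.

(ii) For $sl(m|n)$ all roots have coefficients at most one, so every enumeration is admissible.

For $osp(N|2m)$, let $\pm\epsilon_1,\dots,\pm\epsilon_n$ be the non-zero weights of the vector representation, numbered so that $\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<n$. The last simple root is $\epsilon_n$, $2\epsilon_n$ or $\epsilon_{n-1}+\epsilon_n$. For $J=\{a,\dots,n\}$, the only root supported on $J$ that can contain $\alpha_a$ more than once is the even root $2\epsilon_a$, and it contains $\alpha_a$ at most twice. So the enumeration $n,n-1,\dots,1$ is admissible.

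For the exceptional superalgebras take $i_n$ to be the odd node. Then $\fu^2$ is the positive root space of an $sl(2)$ factor of the even part. The remaining diagram is $A_1\times A_1$, $B_3$ or $G_2$. The first two are enumerated as above. In $G_2$ only the highest root contains the long simple root twice, so we remove that node next.

(iii) Choose $\omega$ vanishing on $\alpha_i$ and positive on the other simple roots. It is dominant for both systems, and $\cR_U,\cR_{\bar U}$ depend only on $\omega$. The formulas follow from (\ref{levi}). The pair $(\{i\},i)$ is always admissible, so the proof of (i) computes the rank one factors. \finproof

\subsection{The case of $osp(1|2)$}\label{sec:osp}

Let $\alpha$ be the simple root, with $(\alpha,\alpha)=1$ as in \cite{ACFR}. Then $X=-e_0\otimes f_0$, $z\otimes\bar z=-2e_0^2\otimes f_0^2$ and $\tau=4X^2$. Put $\Xi_k=e_k\otimes f_{-k-1}$, and write $\{\,,\}$ for the ordinary anticommutator. Theorem \ref{main} gives
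\begin{equation}\label{osp12}
\cR_E=\prod_{k\ge0}^{\longrightarrow}\Big[\exp\big(e_k^2\otimes\{f_{-k-1},f_{-k}\}\big)\,
\Big(2\Xi_k+\sqrt{1+4\Xi_k^2}\Big)^{1/2}
\exp\big(\{e_k,e_{k+1}\}\otimes f_{-k-1}^2\big)\Big].
\end{equation}
The middle factor is $1+\Xi_k+\frac12\Xi_k^2-\frac12\Xi_k^3+\cdots$.

\begin{rmk}
In Theorem 5.1 of the arXiv text of \cite{ACFR}, the middle factor is linear in $\Xi_k$, and $\frac14\Xi_k^2$ is added to both exponents. Up to the overall sign of the terms of odd weight, that expression agrees with (\ref{osp12}) in weights $\alpha$ and $2\alpha$. In weight $3\alpha$ it differs from it by $\sum_k\Xi_k^3$. This term vanishes in the three-dimensional representation on which the formula was evaluated in \cite{ACFR}.

The discrepancy can be seen directly. Let $E_1=\{e_0,e_1\}-e_0^2/4$, and let $F_{-1}$ be the element of the dual introduced in \cite{ACFR}. From $\Delta e_1=\Box e_1+h_0\otimes e_0+2f_0\otimes e_0^2$, the component of weight $2\alpha$ of $\Delta(e_0E_1)$ is $(E_1-e_0^2)\otimes e_0$. Therefore
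\[\langle F_{-1}f_{-1},e_0E_1\rangle=\pm\big(\langle F_{-1},E_1\rangle-\langle F_{-1},e_0^2\rangle\big).\]
Since $\langle F_{-1},e_0^2\rangle=1$, the other two pairings cannot both vanish, contrary to Theorem 4.8 there.
\end{rmk}

\begin{rmk}
By Proposition \ref{shift}, the cubic Serre relations in modes conjectured in \cite{ACFR} for all $k\in\ZZ$ follow from their case $k=0$.
\end{rmk}

\end{document}
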